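# Kneser–Poulsen inequalities for Wiener sausages and Brownian tubes with drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the expected volume of the Wiener sausage in $\mathbb R^d$ as a function of a deterministic drift. Peres and Sousi proved that it is smallest when the drift vanishes, which gives no comparison between two non-zero drifts. We show, in every dimension and at every time, that the expected volume cannot increase when the drift is continuously contracted. In particular it is monotone in the amplitude of the drift, and the survival probability of a Brownian particle among Poisson Brownian traps is monotone in its diffusion constant. We also show that the probability that Brownian motion stays in a tube around a curve cannot decrease when the curve is continuously contracted in $\mathbb R^{d+2}$. On the line and in the plane this covers all contractions, and gives a non-linear form of Anderson's inequality. Both results follow from a formula for the gradient of the expected volume with respect to the centres of the balls. It holds for all Gaussian free fields on finite networks.

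## 1. Introduction

Let $B$ be a standard Brownian motion in $\mathbb R^d$. Fix $T>0$ and a radius function $r:[0,T]\to[0,\infty)$. For a drift $f:[0,T]\to\mathbb R^d$ we consider

$$
V(f)=\mathbb E\,\operatorname{vol}\Big(\bigcup_{0\le t\le T}U\big(B_t+f(t),r(t)\big)\Big),\tag{1}
$$

where $U(x,r)$ is the open ball with centre $x$ and radius $r$. No regularity of $f$ or $r$ is assumed.

The functional $V$ governs the basic model of trapping by moving obstacles. Suppose that traps start from a Poisson process of intensity $\nu$ and follow independent Brownian motions. A particle with trajectory $f$ keeps distance at least $r(t)$ from all of them, up to time $T$, with probability $e^{-\nu V(f)}$.

Peres and Sousi [15] proved that $V(f)\ge V(0)$, so the safest strategy is to stay still. We ask whether moving *less* is always safer than moving *more*. The simplest instance is whether $\lambda\mapsto V(\lambda f)$ is non-decreasing. The general question is whether $V$ is monotone under contractions of the trajectory. To our knowledge even the simplest instance has remained open.

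### 1.1. The Pascal principle and the Kneser–Poulsen problem

The optimality of staying still is known as the *Pascal principle*. For point traps on a lattice it is due to Moreau, Oshanin, Bénichou and Coppey [13]; see also [9]. In the continuum, a perturbative version appears in [4], the case $d=1$ in [14], and the general case in [15]. Drewitz, Sousi and Sun [10] extended the last result to Lévy processes. The proofs in [10, 15] use rearrangement and compare a given configuration with the centred one. Convexity is of no help either: for a drift with a single jump, $V(\lambda f)$ is bounded in $\lambda$.

Without the Brownian motion, our question is that of Poulsen [16] and Kneser [12]: does the volume of a union of balls decrease when the centres move closer together? Csikós [7] proved this for continuous contractions in every dimension, and treated intersections in [8]. Bezdek and Connelly [3] showed that the motion may take place in $\mathbb R^{d+2}$, which settles all contractions in the plane.

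These theorems cannot be applied to (1) sample by sample. When $f$ is contracted, the distances between the points $B_t+f(t)$ may well grow. Any monotonicity has to come from the averaging.

### 1.2. Review of the main results

Our first main result, theorem 4.2, states that $V(g)\le V(f)$ whenever $g$ is a continuous contraction of $f$ in $\mathbb R^d$. This covers scalings, linear contractions and projections onto convex sets. The choice $g=0$ gives the inequality $V(f)\ge V(0)$ of [15], and the limit of vanishing noise gives the theorem of [7].

The proof reduces to finitely many centres $x_1,\dots,x_n$. We show that the gradient of the expected volume with respect to $x_i$ has the form

$$
\sum_{j\ne i}w_{ij}(x)\,(x_i-x_j),\qquad w_{ij}=w_{ji}\ge0.\tag{2}
$$

In the deterministic problem a formula of this shape is due to Csikós [7], whose weights come from the walls between Voronoi cells. Our weights are expectations over an auxiliary Markov chain that travels from $j$ to $i$ and adds twice its local times to the squared distances from the centres. We obtain them by the Gaussian integration by parts behind the random walk representation of Brydges, Fröhlich and Spencer [5] and the isomorphism theorems of Dynkin and Eisenbaum [11].

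### 1.3. Tubes and Anderson's inequality

Replacing the union in (1) by an intersection leads to the shifted ball probabilities

$$
P(f)=\mathbb P\big(|B_t-f(t)|\le r(t)\ \text{ for all }0<t\le T\big),\qquad f(0)=0.
$$

Anderson's inequality [2] gives $P(\lambda f)\ge P(f)$ for $|\lambda|\le1$. Our second main result, theorem 4.5, gives $P(g)\ge P(f)$ whenever $g(0)=0$ and $g$ is a continuous contraction of $f$ in $\mathbb R^{d+2}$. For $d\le2$ it follows that $P(\psi\circ f)\ge P(f)$ for every $1$-Lipschitz map $\psi$ fixing the origin.

The idea of adding two dimensions is that of [3]. In the presence of noise we carry it out with a determinant of derivatives, as in Royen's proof of the Gaussian correlation inequality [18].

### 1.4. Notation

We write $\bar U(x,r)$ for the closed ball and identify $\mathbb R^d$ with a coordinate subspace of $\mathbb R^m$ for $m\ge d$. For $z\in(\mathbb R^d)^n$ we set $q(z)=(|z_1|^2,\dots,|z_n|^2)$. For functions of $a\in[0,\infty)^n$, the symbol $\partial_i$ means $\partial/\partial a_i$. The dimension of the affine hull of the image of a map $f$ is denoted by $\dim f$.

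### 1.5. Organization of the paper

Section 2 introduces continuous contractions and shows that (2) implies monotonicity along them. Section 3 contains the gradient formulae for free fields. The main results are stated in section 4. In section 5 we compare them with the deterministic theory and say what we do not prove. The proofs are collected in section 6.

## 2. Contractions of configurations

### 2.1. Arbitrary and continuous contractions

**Definition 2.1.** Let $f,g$ be maps from a set $\mathcal T$ to $\mathbb R^d$. We call $g$ a *contraction* of $f$ if $|g(t)-g(t')|\le|f(t)-f(t')|$ for all $t,t'\in\mathcal T$.

For $m\ge d$, we call $g$ a *continuous contraction of $f$ in $\mathbb R^m$*, and write $g\preceq_m f$, if there are maps $f_s:\mathcal T\to\mathbb R^m$, $0\le s\le1$, such that:

- a) each function $s\mapsto|f_s(t)-f_s(t')|$ is continuous and non-increasing;
- b) $f_0$ has the same pairwise distances as $f$, and $f_1$ has the same pairwise distances as $g$.

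The relation $\preceq_m$ is inherited by restrictions to subsets of $\mathcal T$. The following examples are standard; for (iii) compare [1, 3].

**Proposition 2.2.**

- (i) If $\pi:\mathbb R^d\to\mathbb R^d$ satisfies $\langle\pi(u)-\pi(v),u-v\rangle\ge|\pi(u)-\pi(v)|^2$ for all $u,v$, then $\pi\circ f\preceq_d f$. This holds for the metric projection onto a closed convex set.
- (ii) If $A$ is a $d\times d$ matrix with $\|A\|\le1$, then $Af\preceq_d f$.
- (iii) If $g$ is a contraction of $f$ and $\dim f+\dim g\le m$, then $g\preceq_m f$.

### 2.2. A criterion for monotonicity

For smooth motions the next lemma is the chain rule. Its point is that no smoothness of the motion is needed.

**Lemma 2.3.** Let $J\in C^1((\mathbb R^m)^n)$ be invariant under isometries of $\mathbb R^m$ applied simultaneously to all $n$ points. Suppose that $\nabla_{x_i}J$ has the form (2) for every $i$, with continuous weights $w_{ij}$. Then $x'\preceq_m x$ implies $J(x')\le J(x)$.

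## 3. Free fields with displaced centres

### 3.1. Definition and basic properties

Let $n\ge2$, and let $c_{ij}=c_{ji}\ge0$, $i\ne j$, be conductances that make $\{1,\dots,n\}$ a connected network. Its Laplacian is $(Lu)_i=\sum_{j\ne i}c_{ij}(u_i-u_j)$. Let $\tau>0$ be the determinant of $L$ with its first row and column removed.

The *free field* is the Gaussian vector $\xi\in(\mathbb R^d)^n$ with $\xi_1=0$ and with density proportional to $\exp(-\frac12\langle\xi,L\xi\rangle)$, where

$$
\langle z,Lz\rangle=\sum_{i<j}c_{ij}|z_i-z_j|^2 .
$$

For times $t_1<\dots<t_n$, the vector $(B_{t_i}-B_{t_1})_i$ is the free field of the path with conductances $c_{i,i+1}=1/(t_{i+1}-t_i)$.

For $x\in(\mathbb R^d)^n$ define the $\sigma$-finite measure

$$
m^d_x(dz)=\frac{\tau^{d/2}}{(2\pi)^{(n-1)d/2}}\exp\Big(-\tfrac12\langle z-x,L(z-x)\rangle\Big)\,dz .
$$

It is the distribution of $(\xi_i+x_i-y)_i$ when $y$ is distributed according to Lebesgue measure. On each set $\{|z_i|^2\le R\}$ it is finite and has Gaussian tails. We study

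$$
I^d_F(x)=\int F(q(z))\,m_x^d(dz)=\mathbb E\int_{\mathbb R^d}F\big(|\xi_1+x_1-y|^2,\dots,|\xi_n+x_n-y|^2\big)\,dy .
$$

This function is invariant under isometries of $\mathbb R^d$ acting on $x$.

**Definition 3.1.** A function $F\in C^2([0,\infty)^n)$ is *admissible* if $F$ and its derivatives of order at most two are bounded, and there is $R<\infty$ such that

- $\partial_iF=0$ on $\{a_i>R\}$ for every $i$;
- $F=0$ on $\{\min_ia_i>R\}$.

### 3.2. The gradient formula

We begin with an integration by parts identity.

**Lemma 3.2.** Fix $i$ and $R$. Let $g_1,\dots,g_n\in C^1([0,\infty)^n)$ be bounded, have bounded first derivatives and vanish on $\{a_i>R\}$. Suppose that

$$
(Lg)_j-2\partial_jg_j=\delta_{ij}\,G,\qquad j=1,\dots,n.\tag{3}
$$

Then

$$
\int z_i\,G(q(z))\,m^d_x(dz)=2\sum_{j\ne i}(x_j-x_i)\int(\partial_jg_j)(q(z))\,m^d_x(dz).
$$

Let $Y$ be the continuous-time Markov chain on $\{1,\dots,n\}$ with jump rates $c_{ij}$. Write $E_j$ for its expectation when started at $j$, and $\ell_t(k)=\int_0^t\mathbf 1\{Y_u=k\}\,du$ for its local times. Solving (3) with this chain gives the key formula of the paper.

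**Theorem 3.3.** Let $F$ be admissible. Then $I^d_F$ is $C^1$, and

$$
\nabla_{x_i}I^d_F(x)=-4\sum_{j\ne i}W_{ij}(x)\,(x_i-x_j),
$$

where

$$
W_{ij}(x)=\int m^d_x(dz)\;E_j\int_0^\infty\mathbf 1\{Y_t=i\}\,(\partial_i\partial_jF)\big(q(z)+2\ell_t\big)\,dt .
$$

The functions $W_{ij}$ are continuous, and $W_{ij}=W_{ji}$.

### 3.3. Two additional dimensions

For product functions there is a second, algebraic solution of (3). The matrix $M=L-2\operatorname{diag}(\partial_1,\dots,\partial_n)$ has commuting entries. Hence its determinant $\mathcal D=\det M$ and the entries of its adjugate are differential operators with constant coefficients.

**Proposition 3.4.** Let $F(a)=\prod_k\varphi_k(a_k)$, where each $\varphi_k$ is smooth, non-negative, non-increasing and compactly supported on $[0,\infty)$. Define

$$
J(x)=(2\pi\tau)^{-1}I^{d+2}_{\mathcal DF}(x),\qquad x\in(\mathbb R^{d+2})^n .
$$

- (i) $J(x)=I^d_F(x)$ for all $x\in(\mathbb R^d)^n$.
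- (ii) The function $-J$ satisfies the hypotheses of lemma 2.3 with $m=d+2$.

## 4. Main results

### 4.1. Wiener sausages and survival among moving traps

We first state the result for an arbitrary network.

**Theorem 4.1.** Let $x,x'\in(\mathbb R^d)^n$ satisfy $x'\preceq_dx$. If $F$ is admissible and $\partial_i\partial_jF\le0$ for all $i\ne j$, then $I^d_F(x')\le I^d_F(x)$. Consequently, for all radii $r_i\ge0$,

$$
\mathbb E\operatorname{vol}\Big(\bigcup_iU(\xi_i+x_i',r_i)\Big)\le\mathbb E\operatorname{vol}\Big(\bigcup_iU(\xi_i+x_i,r_i)\Big).\tag{4}
$$

For Brownian motion this yields our first main result.

**Theorem 4.2.** Let $d\ge1$, and let $f,g:[0,T]\to\mathbb R^d$ satisfy $g\preceq_df$.

- (i) $V(g)\le V(f)$, where both sides take values in $[0,\infty]$.
- (ii) Suppose that $f$ and $g$ are continuous. Let $v:[0,\infty)\to[0,\infty)$ be continuous, non-increasing and compactly supported, and set $A_f(y)=\int_0^Tv(|B_t+f(t)-y|)\,dt$. Then for every concave $\Phi\in C^2([0,\infty))$ with $\Phi(0)=0$,
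$$
\mathbb E\int\Phi(A_g(y))\,dy\le\mathbb E\int\Phi(A_f(y))\,dy .
$$

Proposition 2.2 now answers the question about amplitudes, and more.

**Corollary 4.3.** For every drift $f$, the function $\lambda\mapsto V(\lambda f)$ is non-decreasing on $[0,\infty)$. Moreover, $V(g)\le V(f)$ in each of the following cases:

- $g=Af$ with $\|A\|\le1$;
- $g$ is the projection of $f$ onto a closed convex set;
- $g$ is any contraction of $f$ with $\dim f+\dim g\le d$.

We return to the Poisson system of Brownian traps. Under *hard* killing, the particle dies when a trap comes closer than $r(t)$. Under *soft* killing, each trap at distance $u$ kills it at rate $v(u)$, with $v$ as in theorem 4.2.

**Corollary 4.4.** Let $X$ be a continuous process independent of the traps, and fix $T$. Under either kind of killing, the probability that a particle with trajectory $\lambda X$ survives until time $T$ is non-increasing in $\lambda\ge0$. For a Brownian particle it is non-increasing in the covariance matrix of the particle, with respect to the Loewner order. In particular, it is non-increasing in the diffusion constant.

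### 4.2. Brownian tubes

For intersections the motion may use two additional dimensions.

**Theorem 4.5.** Let $f,g:[0,T]\to\mathbb R^d$ satisfy $g\preceq_{d+2}f$. Then

$$
\mathbb E\operatorname{vol}\Big(\bigcap_{0\le t\le T}\bar U(B_t+g(t),r(t))\Big)\ge\mathbb E\operatorname{vol}\Big(\bigcap_{0\le t\le T}\bar U(B_t+f(t),r(t))\Big).
$$

If also $f(0)=g(0)=0$, then $P(g)\ge P(f)$.

The hypothesis holds for every contraction $g$ of $f$ when $d\le2$. In any dimension, it holds for every contraction whose image lies in a two-dimensional plane.

Letting the radius grow, as Capoyleas and Pach [6] did for deterministic centres, gives a statement about convex hulls.

**Corollary 4.6.** Let $f,g$ be continuous, and let $g$ be any contraction of $f$.

- (i) If $d=2$, the expected perimeter of the convex hull of $B+g$ on $[0,T]$ is at most that of $B+f$.
- (ii) If $d=1$, the same holds for the expected length of the range. Hence $V(g)\le V(f)$ when $r$ is a positive constant.

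## 5. Connections to the deterministic problem

Multiply all conductances by $N$ and let $N\to\infty$. Then $\xi\to0$, and (4) becomes the theorem of Csikós [7]. In the same limit, inequality (7) below becomes the theorem of Bezdek and Connelly [3] for intersections.

Informally, the fast chain spreads its local time evenly over the vertices. The weight $W_{ij}$ then only involves adding a common constant to all the squared distances. This is the operation that generates the walls of a power diagram in [7].

We do not prove $V(g)\le V(f)$ for arbitrary contractions when $d\ge2$. In general dimension such a statement would contain the full Kneser–Poulsen conjecture as a limiting case. In the plane one might hope to use proposition 3.4. For a union, however, the relevant function is $F=1-\prod_k(1-\varphi_k)$, and the terms in the expansion (6) below alternate in sign. We leave the planar case open.

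## 6. Proofs

### 6.1. Proofs of results in section 2

**Proof of proposition 2.2.** (i) Let $f_s=(1-s)f+s\,\pi\circ f$. Fix $t,t'$, and put $u=f(t)-f(t')$ and $w=\pi(f(t))-\pi(f(t'))$. The function $s\mapsto|u+s(w-u)|^2$ is convex, and its derivative at $s=1$ is $2\langle w,w-u\rangle\le0$. It is therefore non-increasing on $[0,1]$.

(ii) Write $A=OS$ with $O$ orthogonal and $0\le S\le I$. Part (i) applies to $\pi=S$, and $Af$ has the same pairwise distances as $Sf$.

(iii) After applying isometries, $f$ takes values in $\mathbb R^k$ and $g$ in $\mathbb R^l$, with $k+l\le m$. Take $f_s=(\sqrt{1-s}\,f,\sqrt s\,g)$. The squared distances are affine and non-increasing in $s$. ∎

**Proof of lemma 2.3.** Two configurations in $\mathbb R^m$ with the same pairwise distances differ by an isometry. We may therefore assume that $x=x(0)$ and $x'=x(1)$, where $x(s)$ is a motion as in definition 2.1 with $x_1(s)=0$. All configurations $x(s)$ then lie in a fixed ball.

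Write $D_{ij}(s)=|x_i(s)-x_j(s)|^2$. For $s<s'$ let

$$
\Delta=\sum_{i<j}\big(D_{ij}(s)-D_{ij}(s')\big).
$$

Every term of this sum is non-negative. Regard $x(s)$ and $x(s')$ as $n\times m$ matrices $X$ and $X'$, with Gram matrices $\Gamma=XX^\top$ and $\Gamma'=X'X'^\top$. Since $\Gamma_{ij}=\frac12(D_{1i}+D_{1j}-D_{ij})$, the trace norm satisfies $\|\Gamma-\Gamma'\|_1\le C\Delta$. Here and below $C$ depends only on $n$.

By polar decomposition, $\operatorname{tr}(\Gamma^{1/2}\Gamma'^{1/2})\le\|X^\top X'\|_1$. Hence

$$
\min_{O\in O(m)}\|X'O-X\|_{\rm HS}^2=\operatorname{tr}\Gamma+\operatorname{tr}\Gamma'-2\|X^\top X'\|_1\le\|\Gamma^{1/2}-\Gamma'^{1/2}\|_{\rm HS}^2\le\|\Gamma-\Gamma'\|_1 .
$$

The last step is the Powers–Størmer inequality [17], which holds for all positive semidefinite matrices. Thus $x(s')$ has an orthogonal image of the form $x(s)+\delta$ with $|\delta|^2\le C\Delta$.

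Integrating (2) along the segment from $x(s)$ to $x(s)+\delta$ gives

$$
J(x(s'))-J(x(s))=\frac12\sum_{i<j}\int_0^1w_{ij}(x(s)+u\delta)\Big[D_{ij}(s')-D_{ij}(s)+(2u-1)|\delta_i-\delta_j|^2\Big]du .
$$

The differences $D_{ij}(s')-D_{ij}(s)$ contribute a non-positive amount. Since $\int_0^1(2u-1)\,du=0$, the remaining term is at most $C\,\omega(\sqrt{C\Delta})\,\Delta$, where $\omega$ is a common modulus of continuity of the weights on the fixed ball.

Now sum over a partition of $[0,1]$. The quantities $\Delta$ add up to at most $\sum_{i<j}D_{ij}(0)$, and their maximum tends to zero with the mesh. Hence $J(x(1))\le J(x(0))$. ∎

### 6.2. Proofs of results in section 3

**Proof of lemma 3.2.** All functions below are evaluated at $q(z)$, and all integrals are with respect to $m^d_x$. The integrands are supported in $\{|z_i|^2\le R\}$, where the density has Gaussian decay. Integration by parts in $z_j$ therefore gives

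$$
\int2z_j\,\partial_jg_j=\int\big(L(z-x)\big)_j\,g_j .
$$

Summing over $j$ and using the symmetry of $L$, we get

$$
\sum_j\int z_j\big[(Lg)_j-2\partial_jg_j\big]=\sum_jx_j\int(Lg)_j .
$$

By (3), the left-hand side is $\int z_iG$. Since $\sum_j(Lg)_j=0$, we may replace $x_j$ by $x_j-x_i$ on the right. Finally, $(Lg)_j=2\partial_jg_j$ for $j\ne i$, again by (3). ∎

**Proof of theorem 3.3.** Write $I^d_F(x)=\int F(q(z+x))\,m^d_0(dz)$. By admissibility we can differentiate under the integral sign. This shows that $I_F^d$ is $C^1$, with

$$
\nabla_{x_i}I^d_F(x)=2\int z_i\,(\partial_iF)(q(z))\,m^d_x(dz).\tag{5}
$$

Fix $i$, put $G=\partial_iF$, and define

$$
g_j(a)=E_j\int_0^\infty\mathbf 1\{Y_t=i\}\,G(a+2\ell_t)\,dt .
$$

The integrand and its derivatives in $a$ vanish when $a_i+2\ell_t(i)>R$. So only a set of times of measure at most $R/2$ contributes. It follows that $g_j$ is $C^1$ and bounded, has bounded first derivatives, and vanishes on $\{a_i>R\}$. It can also be differentiated under the integral signs.

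Let $c_j=\sum_{k\ne j}c_{jk}>0$, and let $e_j$ be the $j$th coordinate vector. Conditioning on the first jump of $Y$ gives

$$
g_j(a)=\int_0^\infty e^{-c_ju}H_j(a+2ue_j)\,du,\qquad H_j=\delta_{ij}G+\sum_{k\ne j}c_{jk}\,g_k .
$$

Differentiating in $a_j$ and integrating by parts in $u$, we find $2\partial_jg_j=c_jg_j-H_j$. This is (3). Lemma 3.2 and (5) now give the stated formula.

The weight $W_{ij}(x)$ is the $m^d_x$-integral of a bounded function supported in $\{|z_i|^2\le R\}$, so it is continuous in $x$. The jump rates are symmetric, and time reversal preserves local times. Hence $E_j[\mathbf 1\{Y_t=i\}h(\ell_t)]=E_i[\mathbf 1\{Y_t=j\}h(\ell_t)]$ for bounded measurable $h$. This proves $W_{ij}=W_{ji}$. ∎

**Proof of proposition 3.4.** The function $\mathcal DF$ is smooth and compactly supported, and therefore admissible.

(i) For $x\in(\mathbb R^d)^n$ we have $m^{d+2}_x=m^d_x\otimes m^2_0$ and $q(z',z'')=q(z')+q(z'')$. It suffices to show that

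$$
\int(\mathcal DF)(a+q(z))\,m^2_0(dz)=2\pi\tau\,F(a),\qquad a\in[0,\infty)^n .
$$

First consider $e_k(a)=\exp(-\frac12\sum_jk_ja_j)$, where $k\in\mathbb C^n$ and $\operatorname{Re}k_j=1$. With $K=\operatorname{diag}(k)$ we have

$$
\mathcal De_k=\det(L+K)\,e_k,\qquad\int e_k(q(z))\,m^2_0(dz)=\frac{2\pi\tau}{\det(L+K)} .
$$

So the identity holds for $e_k$.

Now extend $F$ to a function in $C_c^\infty(\mathbb R^n)$. Fourier inversion, applied to $e^{\sum_ja_j/2}F(a)$, writes $F$ as an integral of the functions $e_k$ against a Schwartz function of $\operatorname{Im}k$. The identity for $F$ follows by Fubini's theorem.

(ii) Fix $i$ and set $g_j=(\operatorname{adj}M)_{ji}\,\partial_iF$. Since $M\operatorname{adj}M=\mathcal D\cdot I$, these functions solve (3) with $G=\partial_i\mathcal DF$. Apply lemma 3.2 and (5) in dimension $d+2$. They show that $\nabla_{x_i}(-J)$ has the form (2), with

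$$
w_{ij}(x)=\frac{2}{\pi\tau}\int\big((\operatorname{adj}M)_{ji}\,\partial_i\partial_jF\big)(q(z))\,m^{d+2}_x(dz).
$$

These weights are continuous. They are symmetric because $M$ is symmetric. It remains to check their sign.

For a set $S$ of vertices, let $L^S$ be $L$ with the rows and columns in $S$ removed. Expanding the cofactor in the diagonal entries gives, for $i\ne j$,

$$
(\operatorname{adj}M)_{ji}=\sum_{S\subseteq\{1,\dots,n\}\setminus\{i,j\}}(\operatorname{adj}L^S)_{ji}\prod_{k\in S}(-2\partial_k).\tag{6}
$$

For $\varepsilon>0$, the matrix $L^S+\varepsilon I$ is positive definite and has non-positive off-diagonal entries. Its inverse $\int_0^\infty e^{-t(L^S+\varepsilon I)}dt$ therefore has non-negative entries, and so does its adjugate. Letting $\varepsilon\to0$ shows that $(\operatorname{adj}L^S)_{ji}\ge0$.

In each term of (6), applied to $\partial_i\partial_jF$, every factor $\varphi_k$ is differentiated at most once. Hence

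$$
\prod_{k\in S}(-\partial_k)\,\partial_i\partial_jF=\prod_{k\in S\cup\{i,j\}}(-\varphi_k')\prod_{k\notin S\cup\{i,j\}}\varphi_k\ \ge\ 0,
$$

and $w_{ij}\ge0$. ∎

### 6.3. Proofs of results in section 4

**Proof of theorem 4.1.** By theorem 3.3, the function $I^d_F$ satisfies the hypotheses of lemma 2.3, with $w_{ij}=-4W_{ij}\ge0$. This proves the first claim.

For (4), take $F=1-\prod_k(1-\varphi_k(a_k))$, where the $\varphi_k$ are smooth, non-increasing, compactly supported and $[0,1]$-valued. This function is admissible, and for $i\ne j$,

$$
\partial_i\partial_jF=-\varphi_i'\varphi_j'\prod_{k\ne i,j}(1-\varphi_k)\le0 .
$$

Let $\varphi_k$ increase to $\mathbf 1_{[0,r_k^2)}$ and use monotone convergence. ∎

**Proof of theorem 4.2.** (i) Choose a countable set $\mathcal T_0\subset[0,T]$ over which the graph of $(f,g,r)$ is dense in the full graph. The path $B$ is continuous and the balls are open. Hence the union in (1), for either drift, is unchanged if $t$ is restricted to $\mathcal T_0$. In particular its volume is measurable.

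For finitely many times $t_1<\dots<t_n$, apply (4) to the path network of subsection 3.1, with $x_i=f(t_i)$ and $x_i'=g(t_i)$. The common translation by $B_{t_1}$ does not affect volumes. Now let the finite sets increase to $\mathcal T_0$.

(ii) Let $\varphi$ be smooth, non-negative, non-increasing and compactly supported. The function $F(a)=\Phi\big(\frac Tn\sum_k\varphi(a_k)\big)$ is admissible. For $i\ne j$,

$$
\partial_i\partial_jF=(T/n)^2\,\Phi''\,\varphi'(a_i)\,\varphi'(a_j)\le0 .
$$

Apply theorem 4.1 at the times $t_k=kT/n$. First let $\varphi$ tend uniformly to $a\mapsto v(\sqrt a)$, with supports in a fixed interval. Then let $n\to\infty$.

Throughout, the integrands are bounded by a constant times $\mathbf 1\{|y|\le C+\sup_{t\le T}|B_t|\}$. Dominated convergence completes the proof. ∎

**Proof of corollaries 4.3 and 4.4.** Corollary 4.3 follows from theorem 4.2 and proposition 2.2.

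For corollary 4.4, condition on $X$ and use the Laplace functional of the Poisson process of trap trajectories. Since $-B$ has the same law as $B$, the conditional survival probability of $\lambda X$ is $\exp(-\nu V(\lambda X))$ under hard killing. Under soft killing it is

$$
\exp\Big(-\nu\,\mathbb E\int\big(1-e^{-A_{\lambda X}(y)}\big)dy\Big).
$$

Here $V$ and $\mathbb E$ average over $B$ only. Both expressions are non-increasing in $\lambda$ by theorem 4.2.

Finally, let $\Sigma_1\le\Sigma_2$ be covariance matrices. Put $A=\Sigma_1^{1/2}\Sigma_2^{-1/2}$, using the pseudo-inverse if necessary. Then $\|A\|\le1$ and $A\Sigma_2A^\top=\Sigma_1$. If $X$ is a Brownian motion with covariance $\Sigma_2$, then $AX$ is one with covariance $\Sigma_1$, and $AX\preceq_dX$ by proposition 2.2. ∎

**Proof of theorem 4.5.** Let $x,x'\in(\mathbb R^d)^n$ satisfy $x'\preceq_{d+2}x$. Proposition 3.4 and lemma 2.3 give $I^d_F(x')\ge I^d_F(x)$ for $F=\prod_k\varphi_k$. Letting $\varphi_k$ decrease to $\mathbf 1_{[0,r_k^2]}$, we obtain for every network

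$$
\mathbb E\operatorname{vol}\Big(\bigcap_i\bar U(\xi_i+x_i',r_i)\Big)\ge\mathbb E\operatorname{vol}\Big(\bigcap_i\bar U(\xi_i+x_i,r_i)\Big).\tag{7}
$$

The balls are closed, so the intersections over $[0,T]$ coincide with those over the countable set $\mathcal T_0$ from the proof of theorem 4.2. The first claim follows from (7) by passing to decreasing limits.

Now assume $f(0)=g(0)=0$, and take times $0=t_1<t_2<\dots<t_n$. Use (7) with $r_1=\varepsilon$ and with $r_i=r(t_i)$ for $i\ge2$. Its right-hand side equals

$$
\int_{|y|\le\varepsilon}\mathbb P\big(|B_{t_i}+f(t_i)-y|\le r(t_i),\ 2\le i\le n\big)\,dy,
$$

and its left-hand side is the same expression with $g$ in place of $f$. The integrands are continuous in $y$, because $(B_{t_2},\dots,B_{t_n})$ has a Gaussian density.

Divide by the volume of $U(0,\varepsilon)$, let $\varepsilon\to0$, and replace $B$ by $-B$. This proves $P(g)\ge P(f)$ for constraints at finitely many times. We conclude by exhausting a countable set of times over which the graph of $(f,g,r)$ on $(0,T]$ is dense.

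The last assertions of the theorem follow from proposition 2.2(iii). ∎

**Proof of corollary 4.6.** (i) Let $p_1,\dots,p_n\in\mathbb R^2$ and $\mu=\max_i|p_i|$. For $R>\mu$, the set $\bigcap_i\bar U(p_i,R)$ has radial function $R+\min_i\langle p_i,\theta\rangle+O(\mu^2/R)$. By Cauchy's formula for the perimeter,

$$
\frac1R\Big(\pi R^2-\operatorname{vol}\bigcap_i\bar U(p_i,R)\Big)\longrightarrow\operatorname{per}\operatorname{conv}\{p_1,\dots,p_n\}\qquad(R\to\infty).
$$

The left-hand side lies in $[0,2\pi\mu]$ for every $R>0$. Apply (7) with all radii equal to $R$, and use dominated convergence. This proves the claim for finitely many times. Monotone convergence extends it to $[0,T]$.

(ii) On the line, $2R-\operatorname{vol}\bigcap_i\bar U(p_i,R)=\min(2R,\max_ip_i-\min_ip_i)$, and the same argument applies. For a continuous path and constant $r>0$, the sausage is an interval whose length exceeds that of the range by $2r$. ∎
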